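\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcoth}{arcoth}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title{Scattering of massive neutrinos from an arbitrary gravitational pulse:\\
the sharp threshold for one-way energy transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Majorana equation for any number of neutrino flavors is solved exactly in a sandwich plane wave of arbitrary profile and polarization. The changes in energy density and in total energy are obtained in closed form. Studies of particular pulses have found both gains and losses, and we determine when this is unavoidable. A vacuum pulse of duration $u_0$ with $u_0\sup|\psi_4|^{1/2}<\Lambda\approx3.415$ always raises the energy of some neutrinos and lowers that of others. The constant $\Lambda$ is explicit and sharp: just above it there are vacuum pulses that raise the energy of every wave packet, and pulses that lower the energy of every wave packet. In Einstein-Maxwell theory the sharp constant is $\pi$. These are also the least strengths at which a pulse can be free of velocity memory.
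\end{abstract}

\section{Introduction}

Plane waves are among the oldest exact radiative solutions of general relativity \cite{brinkmann}. They are simple enough for field equations to be solved on them, and yet they display nonlinear effects, most notably the focusing of geodesics \cite{penrose,bondi}. A sandwich wave, whose curvature is confined between two flat regions, gives a well-defined scattering problem. One of the first things to ask is whether matter gains or loses energy in crossing it.

Quantum fields in these backgrounds were studied by Gibbons \cite{gibbons} and by Garriga and Verdaguer \cite{garriga}, who found that no particles are created. Dirac modes for general profiles are given in \cite{audagnotto}. Energy exchange with test fields was examined by Halilsoy \cite{halilsoy}, and for massless neutrinos in \cite{dghs}. Dereli and Senikoglu \cite{ds} then treated a plane wave mode of one massive Majorana neutrino in three square, linearly polarized pulses. They found changes in energy density of either sign and suggested that the pulse might influence flavor oscillations. Senikoglu \cite{senikoglu} extended the mode solutions to three flavors, for a square vacuum pulse with no focal point inside it. For classical particles in particular pulses, gains and losses likewise both occur, depending on the initial data \cite{maluf,andrzejewski}.

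A related line of work concerns memory. Harte, Mieling, Oancea and Steininger \cite{harte} expressed the scattering of geodesics, massless spinning particles and massless scalar fields by an arbitrary sandwich wave through four constant matrices. A pulse generically leaves particles that were at rest in relative motion. This velocity memory can disappear at special parameter values within particular families of profiles \cite{zhang,benachour,zhao,scarf}. We know of no sharp condition, valid for all profiles, on how strong such a pulse must be, or on when the energy transfer can have a single sign.

Here we answer both questions. Define the strength of a pulse as $\Omega=\omega u_0$, where $u_0$ is its duration and $\omega^2$ is its largest tidal curvature. For the pure gravitational wave of \cite{ds}, $\Omega=bu_0$. Call a pulse an \emph{amplifier} if it raises the energy of every neutrino wave packet, and an \emph{absorber} if it lowers the energy of every one. Call it \emph{transparent} if it changes the energy of none, and \emph{two-way} if both gains and losses occur. Let $s_*\approx1.045$ be the unique root in $(\pi/4,\pi/2)$ of $\tan s\,\tanh(\arctan(\tanh s))=1$, and put
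\begin{equation}\label{Lambda}
\Lambda=2\big[s_*+\arctan(\tanh s_*)\big]\approx3.415 .
\end{equation}
Our main result holds for all profiles and polarizations:
\begin{enumerate}
\item[(i)] \emph{Every non-flat vacuum pulse with $\Omega<\Lambda$ has velocity memory and is two-way.}
\item[(ii)] \emph{At $\Omega=\Lambda$ there is exactly one exception, up to rotations and boosts, and it is transparent.}
\item[(iii)] \emph{There are vacuum amplifiers and absorbers, even with smooth profiles, whose strength exceeds $\Lambda$ by as little as one wishes.}
\item[(iv)] \emph{For Einstein-Maxwell pulses the sharp threshold is $\pi$ instead of $\Lambda$.}
\end{enumerate}
The same thresholds govern the sign of the change in the local energy density, which is the observable studied in \cite{ds}.

Several of the tools are standard. The reduction of the spinor equation is the light-front method \cite{kogut,duval}. The pulses in (ii) and (iii) are gravitational versions of the quadrupole triplets of beam optics \cite{courant,chao}. Minimum-time problems with piecewise constant solutions are well known for a single oscillator \cite{andresen}. The new part is the sharp bound for two transverse directions coupled by the vacuum equations, with freely varying polarization, and its consequences for the energy transfer.

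Section 2 sets up the geometry, and Section 3 solves the neutrino equation. In Section 4 we calculate the energy changes and prove (i)--(iv). Section 5 contains concluding remarks.

\section{Sandwich Waves of Arbitrary Profile}

In Brinkmann coordinates, with $\bx=(x,y)$, the metric is
\begin{equation}\label{metric}
g=-2\,du\,dv-\bx\cdot K(u)\bx\;du^2+d\bx^2 .
\end{equation}
The profile $K$ is a real symmetric $2\times2$ matrix. We assume that it is bounded and piecewise continuous, vanishes outside $[0,u_0]$, and is not zero almost everywhere. The only Ricci component is $R_{uu}=\tr K$. Einstein-Maxwell pulses have $\tr K\ge0$, which we assume throughout. Vacuum pulses have $\tr K=0$, and then the operator norm $\|K\|$ equals $|\psi_4|$. The square pulses of \cite{ds} correspond to $K=\diag(a^2-b^2,a^2+b^2)$. We set
\[
\omega^2=\operatorname*{ess\,sup}_u\|K(u)\|,\qquad \Omega=\omega u_0 .
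\]

Transverse geodesic motion obeys $\bx''+K\bx=0$, where a prime denotes $d/du$. Let $A(u)$ and $B(u)$ be the matrix solutions with $A(0)=B'(0)=I$ and $A'(0)=B(0)=0$, and write
\begin{equation}
C=A'(u_0),\qquad D=B'(u_0).
\end{equation}
The pulse has velocity memory when $C\ne0$. Conservation of Wronskians gives
\begin{equation}\label{wronskian}
A^TA'=A'^TA,\qquad A^TB'-A'^TB=I .
\end{equation}
In particular, if $C=0$ then $A(u_0)$ is invertible and $D=A(u_0)^{-T}$.

Total energies will refer to the freely falling observer at $\bx=0$, $u=v$, whose four-velocity is $\partial_t=(\partial_u+\partial_v)/\sqrt2$. Any timelike geodesic can be brought to this position by an isometry and a boost $(u,v)\to(cu,v/c)$; see \cite{harte}, Eqs.~(2.4)--(2.6). These maps preserve $\Omega$, $D$ and the condition $C=0$, so our classification will not depend on the observer.

A zero $u_1$ of $\det A$ is called a focal point. By (\ref{wronskian}), $A'(u_1)$ maps $\ker A(u_1)$ injectively into the orthogonal complement of the range of $A(u_1)$. Hence $\det A$ vanishes there to order exactly $\dim\ker A(u_1)$, and focal points are isolated. Between them $W=-A'A^{-1}$ is symmetric and satisfies
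\begin{equation}\label{riccati}
W'=W^2+K .
\end{equation}

Split off the traces by writing $W=\theta I+\hat W$ and $K=\kappa I+\hat K$. The trace-free symmetric matrices form a Euclidean plane under the operator norm, and $\|K\|=\kappa+\|\hat K\|$. Put $\Sigma=\|\hat W\|$, so that the eigenvalues of $W$ are $\lambda=\theta+\Sigma$ and $\mu=\theta-\Sigma$. Equation (\ref{riccati}) becomes
\begin{equation}\label{theta}
\theta'=\theta^2+\Sigma^2+\kappa,\qquad \hat W'=2\theta\hat W+\hat K .
\end{equation}
Let $q$ be the component of $\hat K$ along $\hat W$, with $q=0$ where $\hat W=0$. The function $\Sigma$ is locally Lipschitz, and $\Sigma'=2\theta\Sigma+q$ almost everywhere. Therefore
\begin{equation}\label{eigen}
\lambda'=\lambda^2+\kappa+q,\qquad \mu'=\mu^2+\kappa-q,\qquad \kappa+|q|\le\omega^2 .
\end{equation}
The polarization enters these equations only through $q$.

Since $(\ln|\det A|)'=-2\theta$ and $\theta$ is nondecreasing, $\theta$ and $\lambda$ tend to $+\infty$ as a focal point is approached from the left. From the right, $\theta$ and $\mu$ tend to $-\infty$. To match the two sides we use
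\begin{equation}\label{cayley}
Z=(A-iA')(A+iA')^{-1}.
\end{equation}
This matrix is continuous for all $u$, because $(A+iA')^\dagger(A+iA')=A^TA+A'^TA'$ is positive definite. Away from focal points its eigenvalues are $e^{2i\arctan\lambda}$ and $e^{2i\arctan\mu}$.

We need two facts about pulses with $C=0$. First, such a pulse has a focal point in $(0,u_0)$, by the classical focusing argument \cite{bondi}. Otherwise $\theta(0)=\theta(u_0)=0$ and (\ref{theta}) would force $W\equiv0$, and hence $K=0$. Second, the reversed pulse $\tilde K(u)=K(u_0-u)$ has $\tilde A(u)=A(u_0-u)A(u_0)^{-1}$, so that
\begin{equation}\label{reverse}
\tilde C=0,\qquad \tilde D=D^{-1},\qquad \tilde Z(u)=Z(u_0-u)^{-1}.
\end{equation}

\section{Massive Neutrino Equation in a General Sandwich Wave}

Consider $N$ anticommuting two-component spinors $\Phi=(\varphi_1,\varphi_2)^T$ with a complex symmetric mass matrix $M$:
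\begin{equation}\label{majorana}
\sigma^a\nabla_{X_a}\Phi=M\,i\sigma^2\Phi^*,\qquad \sigma^a=(I,\sigma^1,\sigma^2,\sigma^3).
\end{equation}
As in \cite{senikoglu}, we use the Takagi factorization $M=VmV^T$, with $V$ unitary and $m$ diagonal and nonnegative. The substitution $\Phi\to V\Phi$ replaces $M$ by $m$.

Let $X_u=\partial_u-\frac12\bx\cdot K\bx\,\partial_v$, and take the orthonormal frame
\[
X_0=\frac{\partial_v+X_u}{\sqrt2},\qquad X_1=\partial_x,\qquad X_2=\partial_y,\qquad X_3=\frac{\partial_v-X_u}{\sqrt2}.
\]
The connection forms are proportional to $du$ and generate null rotations about $\partial_v$, which act on $\Phi$ by strictly upper triangular matrices. In (\ref{majorana}) these are multiplied on the left by $\sigma^a du(X_a)=\sqrt2\diag(0,1)$, so they drop out. What remains is
\begin{align}
\sqrt2\,\partial_v\varphi_1+(\partial_x-i\partial_y)\varphi_2&=m\varphi_2^*,\label{constraint}\\
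\sqrt2\,X_u\varphi_2+(\partial_x+i\partial_y)\varphi_1&=-m\varphi_1^*.\label{dynamic}
\end{align}
Apply $\sqrt2\,\partial_v$ to (\ref{dynamic}), and use (\ref{constraint}) and its conjugate. The terms containing $\varphi_2^*$ cancel, leaving
\[
(2\partial_vX_u-\partial_x^2-\partial_y^2+m^2)\varphi_2=0 .
\]
For each nonzero frequency in $v$ this step is reversible, and (\ref{constraint}) determines $\varphi_1$. We therefore expand
\begin{equation}\label{expansion}
\varphi_2=2^{-1/4}\int_0^\infty\frac{dk}{\sqrt{2\pi}}\Big[f_+(u,k,\bx)\,e^{-ikv}+f_-^*(u,k,\bx)\,e^{ikv}\Big].
\end{equation}
With $\bp=-i\nabla_{\bx}$, both amplitudes satisfy
\begin{equation}\label{schrodinger}
i\partial_uf_\pm=\Big[\frac{\bp^2+m^2}{2k}+\frac k2\,\bx\cdot K(u)\bx\Big]f_\pm .
\end{equation}

\subsection{Wave Packets}

On quantization, $f_\pm$ become the annihilation operators of the two light-front spin states \cite{kogut}. Equation (\ref{schrodinger}) does not mix them with creation operators. A one-neutrino state is thus a solution $f=(f_+,f_-)$ of (\ref{schrodinger}) with $\int|f|^2dk\,d^2x=1$. We write $\langle\cdot\rangle$ for expectation values at $u=0$. We call the state a wave packet if $\langle k+k\bx^2+(1+\bp^2)/k\rangle$ is finite.

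The propagator of a real quadratic Hamiltonian is a unitary (metaplectic) operator, which transforms $\bx$ and $\bp$ by the classical linear flow \cite{folland}. The general solution is therefore
\begin{equation}\label{solution}
f(u)=e^{-im^2u/2k}\,U_k(u)f(0),\qquad
U_k^\dagger\bx U_k=A\bx+B\bp/k,\qquad U_k^\dagger\bp U_k=kA'\bx+B'\bp .
\end{equation}
It holds for all $u$, including focal points.

The operator $U_k$ acts on neither the spin label nor the mass label. The probability that the neutrino crosses the front $u=\text{const}$ with flavor $\alpha$ and spin label $+$ is consequently
\begin{equation}\label{flavor}
\int dk\,d^2x\,\big|\big(Ve^{-im^2u/2k}f_+(0)\big)_\alpha\big|^2 .
\end{equation}
For the label $-$, replace $V$ by $V^*$ and $f_+$ by $f_-$. The profile does not appear, so \emph{the total flavor content of each front is the same as in flat spacetime}. The pulse can only redistribute flavor over the front, as in the local interference patterns of \cite{senikoglu}.

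\subsection{Plane Wave Modes}

Fix one mass eigenvalue $m$, a value of $k$, an incoming transverse momentum $\bp_0$, and amplitudes with $|\eta_+|^2+|\eta_-|^2=1$. Substitution in (\ref{schrodinger}), using (\ref{riccati}), verifies the solution
\begin{gather}
f_\pm=\frac{\eta_\pm}{\sqrt{|\det A|}}\exp i\Big(\bP\cdot\bx-\frac k2\,\bx\cdot W\bx-S(u)\Big),\label{mode}\\
\bP=A^{-T}\bp_0,\qquad \bP'=W\bP,\qquad S'=\frac{\bP^2+m^2}{2k}.\nonumber
\end{gather}
This is the eigenfunction of the conserved operators $A^T\bp-kA'^T\bx$ with eigenvalue $\bp_0$. That property fixes its form after a focal point as well, and unitarity fixes its modulus. Only the integration constant in $S$ changes. For square pulses these are the modes of \cite{ds}.

To compare with \cite{ds}, introduce Rosen coordinates by $\bx=A\bxi$ and $v=\tilde v-\frac12\bx\cdot W\bx$. Then
\[
g=-2\,du\,d\tilde v+|A\,d\bxi|^2 .
\]
The coframe $(du,d\tilde v,A\,d\bxi)$ differs from the previous one by a null rotation about $\partial_v$. This leaves $\varphi_2$ unchanged, and (\ref{constraint}) keeps its form when the derivatives are taken along the new frame.

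Put $P=P_1+iP_2$, $\chi=-k\tilde v+\bp_0\cdot\bxi-S$ and $n=2^{-1/4}|\det A|^{-1/2}$. Solving (\ref{constraint}), we find that the positive frequency parts of $\Phi$ and $\Phi^*$ in this frame are, respectively,
\begin{equation}\label{spinors}
\Phi_+=ne^{i\chi}\begin{pmatrix}\dfrac{P^*\eta_++im\eta_-}{\sqrt2\,k}\\[2mm]\eta_+\end{pmatrix},\qquad
\Phi_-=ne^{i\chi}\begin{pmatrix}\dfrac{P\eta_-+im\eta_+}{\sqrt2\,k}\\[2mm]\eta_-\end{pmatrix}.
\end{equation}

\section{Energy Calculations}

\subsection{Energy Density and Total Energy}

The observers at rest in Rosen coordinates have four-velocity $\tilde X_0=(\partial_u+\partial_{\tilde v})/\sqrt2$. On shell, the symmetric energy-momentum tensor gives
\[
T_{00}=\frac i2\Big(\Phi^\dagger\nabla_{\tilde X_0}\Phi-(\nabla_{\tilde X_0}\Phi)^\dagger\Phi\Big).
\]
Because $W$ is symmetric, the connection forms of the Rosen coframe contain only $d\bxi$. Thus $\nabla_{\tilde X_0}$ acts on spinor components as an ordinary derivative. After normal ordering, the one-particle expectation value is $T_{00}=\sum_\pm\mathrm{Re}\,(i\Phi_\pm^\dagger\tilde X_0\Phi_\pm)$.

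From (\ref{spinors}),
\[
-\tilde X_0\chi=\varepsilon\equiv\frac1{\sqrt2}\Big(k+\frac{\bP^2+m^2}{2k}\Big),\qquad
\sum_\pm\Phi_\pm^\dagger\Phi_\pm=\frac{\sqrt2\,n^2\varepsilon}{k}.
\]
The derivative of the real factor $n$ does not contribute, and the remaining terms come from $P'$. The energy per unit coordinate volume, $\rho=|\det A|\,T_{00}$, is then
\begin{equation}\label{rho}
\rho=\frac{\varepsilon^2}{k}+\frac1{4k^2}\Big[\big(|\eta_+|^2-|\eta_-|^2\big)\,\mathrm{Im}(P^*P')+2m\,\mathrm{Re}\big(P'\eta_+^*\eta_-\big)\Big].
\end{equation}
We write $\Delta\rho=\rho(u)-\rho(0)$, where $u\ge u_0$ is any fixed value that is not a focal point.

For $A=\diag(F,G)$ and $\bp_0=(p_1,p_2)$ one has $\mathrm{Im}(P^*P')=\frac{p_1p_2}{FG}\big(\frac{F'}F-\frac{G'}G\big)$. At $m=0$, (\ref{rho}) then has the same two terms as Eq.~(35) of \cite{ds}, up to normalization and the signs from reordering Grassmann amplitudes. The mass dependence differs. The expression in \cite{ds} vanishes for a neutrino at rest in flat space, and it lacks the last term of (\ref{rho}), which will matter below.

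In either flat region, the total energy of a wave packet is the flux through a front of the Noether current of $\partial_t$. This flux is $\sqrt2\int\mathrm{Re}\,(i\varphi_2^*\partial_t\varphi_2)\,dv\,d^2x$. Inserting (\ref{expansion}) and normal ordering gives
\[
E=\frac1{\sqrt2}\int dk\,d^2x\;f^\dagger\Big(k+\frac{\bp^2+m^2}{2k}\Big)f .
\]
By (\ref{solution}), the energy change is
\begin{equation}\label{DeltaE}
\Delta E=E_{\rm out}-E_{\rm in}=\frac1{2\sqrt2}\Big\langle\frac{|kC\bx+D\bp|^2-|\bp|^2}{k}\Big\rangle .
\end{equation}
It does not depend on the masses, the mixing matrix or the spin.

For the square pulses of \cite{ds}, put $\omega_1^2=a^2-b^2$ and $\omega_2^2=a^2+b^2$. Then $C=\diag(-\omega_j\sin\omega_ju_0)$ and $D=\diag(\cos\omega_ju_0)$, and
\[
\Delta E=\frac1{2\sqrt2}\sum_{j=1}^2\Big\langle\sin^2(\omega_ju_0)\Big(k\omega_j^2x_j^2-\frac{p_j^2}k\Big)-\frac{\omega_j}2\sin(2\omega_ju_0)\,(x_jp_j+p_jx_j)\Big\rangle .
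\]
The gravitational, electromagnetic and mixed cases are $a=0$, $b=0$ and $a=b$. The result stays finite at $\omega_2u_0=\pi/2$, where the Rosen observers focus and the density diverges.

\subsection{The Sign of the Energy Change}

Suppose first that $C\neq0$. Starting from any wave packet, form the displaced packets
\[
e^{iRk\,\bw\cdot\bx}f(0,k,\bx-R\bx_0),\qquad R\ge0 .
\]
If $\bw=0$ and $C\bx_0\ne0$, then $E_{\rm in}$ is independent of $R$, while $E_{\rm out}\to\infty$ as $R\to\infty$. On the other hand, the solutions $(\bx_0,\bw)$ of $C\bx_0+D\bw=0$ form a space of dimension at least two. Those with $\bw=0$ form a space of dimension at most one, so there is a solution with $\bw\ne0$. For that solution $E_{\rm out}$ is independent of $R$, while $E_{\rm in}\to\infty$. By continuity, $E_{\rm out}/E_{\rm in}$ takes every positive value.

The density also changes in both directions when $m>0$. Since $W(u)=-CA(u)^{-1}\neq0$, we can choose $\bp_0$ so that $P'\ne0$. Replacing $\bp_0$ by $\delta\,\bp_0$ in (\ref{rho}) gives
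\[
\Delta\rho=\frac{\delta\,m}{2k^2}\,\mathrm{Re}(P'\eta_+^*\eta_-)+O(\delta^2).
\]
For small $\delta$, the relative phase of $\eta_+$ and $\eta_-$ selects either sign.

Suppose next that $C=0$. Behind the pulse $W=0$ and $\bP=D\bp_0$. With $Q=D^TD-I$ we obtain
\[
\Delta E=\frac1{2\sqrt2}\Big\langle\frac{\bp\cdot Q\bp}k\Big\rangle,\qquad
\Delta\rho=\frac{\varepsilon_{\rm out}+\varepsilon_{\rm in}}{2\sqrt2\,k^2}\;\bp_0\cdot Q\bp_0 .
\]
The momentum distribution of a wave packet can be concentrated near any point, but it cannot be supported on a line. This gives the following classification.

\medskip
\noindent\emph{A pulse is transparent if and only if $C=0$ and $Q=0$. It is an amplifier (absorber) if and only if $C=0$ and $Q$ is nonzero and positive (negative) semidefinite. Every other pulse is two-way. For $m>0$, $\Delta\rho$ takes both signs exactly for the two-way pulses. Amplifiers have $\Delta\rho\ge0$ for all modes, and absorbers have $\Delta\rho\le0$.}
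\medskip

For a square pulse, $C=0$ implies $Q=0$. The backgrounds of \cite{ds} therefore include no amplifier or absorber. It remains to find the weakest pulses with $C=0$. From now on we boost so that $\omega=1$ and $\Omega=u_0$. By (\ref{eigen}), between focal points,
\begin{equation}\label{speed}
|(\arctan\lambda)'|\le1,\qquad |(\arctan\mu)'|\le1 .
\end{equation}

\subsection{Pure Gravitational Backgrounds}

In vacuum, (\ref{eigen}) reads
\begin{equation}\label{vacuum}
\lambda'=\lambda^2+q,\qquad\mu'=\mu^2-q,\qquad|q|\le1,\qquad\lambda(0)=\mu(0)=0 .
\end{equation}
We first bound the time needed to reach a focal point in terms of the value of $\mu$ there. We then apply this bound from both ends of the pulse.

\paragraph{Reference solutions.}
For $\pi/4<s\le\pi/2$ define
\[
r(s)=\artanh(\cot s),\qquad\gamma(s)=\arctan(\tanh s),\qquad h(s)=r(s)-\gamma(s).
\]
One has $dr/ds=1/\cos2s<0$ and $d\gamma/ds=1/\cosh2s>0$. Hence $h$ decreases strictly from $+\infty$ to $-\gamma(\pi/2)$, and its unique zero is $s_*$.

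If $h(s)\le\pi/2$, the choice $q=1$ on $(0,s)$ and $q=-1$ on $(s,s+r)$ gives the following solution of (\ref{vacuum}):
\begin{equation}\label{reference}
(\lambda_s,\mu_s)=\begin{cases}(\tan u,\;-\tanh u),&0\le u<s,\\
\big(\coth(s+r-u),\;\tan(u-s-\gamma)\big),&s\le u<s+r.\end{cases}
\end{equation}
As $u\to s+r$, we have $\lambda_s\to\infty$ and $\arctan\mu_s\to h(s)$. We regard this focusing time as a function of the final angle:
\[
\tau(\beta)=s+r(s),\qquad\text{where }h(s)=\beta .
\]
Note that $2\tau(0)=\Lambda$.

The function $\tau$ is strictly convex. To see this, put $\zeta=-\cos2s/\cosh2s>0$. Then
\[
\frac{d\tau}{d\beta}=\frac{2\cos^2s}{1+\zeta},\qquad
\frac{d\zeta}{ds}=\frac{2\sin2s+2\cos2s\,\tanh2s}{\cosh2s}>-2 .
\]
For $\pi/4<s<\pi/2$, the logarithmic derivative of $d\tau/d\beta$ with respect to $s$ is thus less than $-2\tan s+2<0$. Since $\beta$ decreases with $s$, $d\tau/d\beta$ increases strictly with $\beta$.

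\paragraph{The first focal point.}
Take any vacuum pulse, and let $u_1$ be its first focal point. By (\ref{speed}), the limit $\beta=\lim_{u\uparrow u_1}\arctan\mu\le\pi/2$ exists. We claim that on $[0,u_1)$
\begin{align}
\mu+\tanh(\arctan\lambda)&\ge0,\label{barrier1}\\
\arcoth\lambda+\arctan\mu&\ge\beta\qquad\text{wherever }\lambda>1.\label{barrier2}
\end{align}

Inequality (\ref{barrier1}) is immediate where $\mu\ge0$, because $\lambda\ge\mu$. Also, $\mu'\ge\mu^2-1$ implies $\mu\ge-\tanh u>-1$. On a maximal interval where $\mu<0$, (\ref{vacuum}) gives
\[
(\arctan\lambda+\artanh\mu)'=(1-q)\Big[\frac1{1-\mu^2}-\frac1{1+\lambda^2}\Big]\ge0 .
\]
At the left end of that interval $\mu=0$ and $\lambda\ge0$. This proves (\ref{barrier1}).

For (\ref{barrier2}), note that $\lambda'\ge\lambda^2-1$, so $\lambda$ stays above $1$ once it exceeds $1$. From then on
\[
(\arcoth\lambda+\arctan\mu)'=-(1+q)\Big[\frac1{\lambda^2-1}+\frac1{1+\mu^2}\Big]\le0 .
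\]
The differentiated function tends to $\beta$ at $u_1$. This proves (\ref{barrier2}).

Letting $u\uparrow u_1$ in (\ref{barrier1}) gives $\beta\ge-\gamma(\pi/2)$, so there is a unique $s$ with $h(s)=\beta$. We compare the pulse with the reference solution (\ref{reference}) for this $s$, at equal values of $\theta=(\lambda+\mu)/2$. For both, $\theta'=\theta^2+\Sigma^2$ with $\Sigma=(\lambda-\mu)/2$. After a possible initial interval on which it vanishes, $\theta$ increases strictly from $0$ to $\infty$. We may therefore regard $\Sigma$ and the reference value $\Sigma_s$ as functions of $\theta>0$.

At fixed $\theta$, the left sides of (\ref{barrier1}) and (\ref{barrier2}) are strictly decreasing functions of $\Sigma$. The reference solution satisfies (\ref{barrier1}) with equality on its first arc. It satisfies (\ref{barrier2}) with equality on its second arc, where $\lambda_s>1$. A value $\Sigma(\theta)>\Sigma_s(\theta)$ would thus violate one of the two inequalities. Hence $0\le\Sigma\le\Sigma_s$, and
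\begin{equation}\label{firstfocus}
u_1\ge\int_0^\infty\frac{d\theta}{\theta^2+\Sigma^2}\ge\int_0^\infty\frac{d\theta}{\theta^2+\Sigma_s^2}=\tau(\beta).
\end{equation}
Equality requires that there is no initial interval and that $\Sigma\equiv\Sigma_s$. In that case $(\lambda,\mu)=(\lambda_s,\mu_s)$ as functions of $u$.

\paragraph{The lower bound.}
Now let $C=0$, and let $u_1\le u_2$ be the first and last focal points in $(0,u_0)$. The first focal point of the reversed pulse is $u_0-u_2$; denote its angle by $\tilde\beta$. From (\ref{firstfocus}) and (\ref{speed}),
\[
u_1\ge\tau(\beta),\qquad u_0-u_2\ge\tau(\tilde\beta),\qquad u_0-u_2\ge\pi/2 .
\]

Suppose that $u_1=u_2$ and $\beta<\pi/2$. Computed from the left, the eigenvalues of $Z(u_1)$ are $-1$ and $e^{2i\beta}$. Computed from the right by (\ref{reverse}), they are $-1$ and $e^{-2i\tilde\beta}$. Both angles lie in $(-\pi/2,\pi/2]$, so $\tilde\beta=-\beta$. Convexity now gives
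\begin{equation}\label{bound}
u_0\ge\tau(\beta)+\tau(-\beta)\ge2\tau(0)=\Lambda .
\end{equation}

In all remaining cases, $u_2-u_1\ge\pi/2-\beta$. This is trivial if $\beta=\pi/2$. If $\beta<\pi/2$ and $u_1<u_2$, then $\mu\to-\infty$ as $u\downarrow u_1$, and the continuity of $Z$ gives $\arctan\lambda\to\beta$. This angle must reach $\pi/2$ at the next focal point, so (\ref{speed}) gives the stated inequality. Adding the three intervals, we find
\[
u_0\ge\tau(\beta)-\beta+\pi=s+\gamma(s)+\pi>5\pi/4 .
\]
This exceeds $\Lambda$. Indeed, $r(3\pi/8)=\frac12\ln(1+\sqrt2)<\pi/6<\gamma(3\pi/8)$, so $s_*<3\pi/8$. Together with $\gamma<\pi/4$, this gives $\Lambda<5\pi/4$.

Thus \emph{every non-flat vacuum pulse with $C=0$ has $\Omega\ge\Lambda$}. Combined with Section 4.2, this proves (i).

\paragraph{Pulses at and above the bound.}
For $0\le\beta\le\gamma(\pi/2)$, define $s_1\le s_2$ by $h(s_1)=\beta$ and $h(s_2)=-\beta$. Put $u_1=\tau(\beta)$ and $u_0=\tau(\beta)+\tau(-\beta)$, and consider the three-step pulse
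\begin{equation}\label{triplet}
K=j(u)\diag(-1,1),\qquad
j(u)=\begin{cases}+1,&0<u<s_1,\\-1,&s_1<u<u_0-s_2,\\+1,&u_0-s_2<u<u_0 .\end{cases}
\end{equation}
Here $A=\diag(F,G)$, with $F''=jF$ and $G''=-jG$. In the three intervals, in order,
\[
F=\begin{cases}\cosh u,\\ \sqrt{\cosh2s_1}\,\cos(u-u_1+\beta),\\ d_1^{-1}\cosh(u_0-u),\end{cases}\qquad
G=\begin{cases}\cos u,\\ \sqrt{-\cos2s_1}\,\sinh(u_1-u),\\ -d_2^{-1}\cos(u_0-u),\end{cases}
\]
where
\[
d_1=\sqrt{\frac{\cosh2s_2}{\cosh2s_1}},\qquad d_2=\sqrt{\frac{\cos2s_2}{\cos2s_1}} .
\]
At the two junctions, $u-u_1$ equals $-r(s_1)$ and $r(s_2)$, and $u-u_1+\beta$ equals $-\gamma(s_1)$ and $\gamma(s_2)$. The continuity of $F,F',G,G'$ then follows from the identities
\[
(\cos\gamma,\sin\gamma)=\frac{(\cosh s,\sinh s)}{\sqrt{\cosh2s}},\qquad
(\cosh r,\sinh r)=\frac{(\sin s,\cos s)}{\sqrt{-\cos2s}} .
\]
Since $F'(u_0)=G'(u_0)=0$, we obtain
\begin{equation}\label{tripletD}
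C=0,\qquad D=\diag(d_1,-d_2),\qquad\Omega=\tau(\beta)+\tau(-\beta).
\end{equation}

For $\beta=0$ we have $\Omega=\Lambda$ and $d_1=d_2=1$, so the pulse is transparent. Conversely, let a vacuum pulse have $C=0$ and $u_0=\Lambda$. Equality in (\ref{bound}) forces $\beta=0$. By the equality case of (\ref{firstfocus}), the pulse and its reverse both follow (\ref{reference}) with $s=s_*$.

Along this solution $\Sigma>0$ for $u>0$, and $|q|=1$. Since $\|K\|\le1$, it follows that $K=q\hat W/\Sigma$. By (\ref{theta}), the direction of $\hat W$ is then constant, so each half of the pulse is linearly polarized. The two halves share their axes, because in each half the axis that does not focus is the range of $A(u_1)$. The pulse is therefore a rotation of (\ref{triplet}) with $\beta=0$. This proves (ii).

For $\beta>0$ we have $s_1<s_2$, so $d_1>1$ and $d_2>1$. \emph{The pulse (\ref{triplet}) is then an amplifier, and by (\ref{reverse}) its reverse is an absorber.} Their common strength tends to $\Lambda$ as $\beta\to0$. The effect quickly becomes large. At $s_2=\pi/2$, one finds $\Omega\approx3.77$, $d_1\approx2.02$ and $d_2\approx2.73$.

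The jumps in (\ref{triplet}) can be removed. Under a variation $\delta j$ of the profile,
\[
F(u_0)\,\delta F'(u_0)=\int\delta j\,F^2du,\qquad G(u_0)\,\delta G'(u_0)=-\int\delta j\,G^2du .
\]
The functions $F^2$ and $G^2$ are linearly independent. Hence there are two smooth bump functions whose coefficients control $(F'(u_0),G'(u_0))$ with an invertible Jacobian. Mollify $j$, slightly enlarging the interval. By the implicit function theorem, adding small multiples of the bumps restores $C=0$. Both $\Omega$ and $D$ change by arbitrarily small amounts, so the singular values of $D$ remain above $1$. This proves (iii).

These pulses also determine which final energies are possible. Every wave packet has $E_{\rm out}>E_\parallel$, where $E_\parallel=\langle k+m^2/2k\rangle/\sqrt2$. A train of $\ell$ copies of (\ref{triplet}), or of its reverse, has $C=0$ and momentum map $D^{\pm\ell}$. As $\ell\to\infty$, this sends $E_{\rm out}$ to $\infty$ or to $E_\parallel$. Scaling the profile continuously down to zero gives the intermediate values. So \emph{for any given wave packet, the final energies attainable with vacuum pulses fill exactly the interval $(E_\parallel,\infty)$}.

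\subsection{Pure Electromagnetic and Mixed Backgrounds}

Now allow any profile with $\tr K\ge0$, and suppose that $C=0$. By (\ref{speed}), applied to the pulse and to its reverse, $u_1\ge\pi/2$ and $u_0-u_2\ge\pi/2$. Hence $\Omega\ge\pi$, and every weaker pulse has velocity memory and is two-way.

To see that $\pi$ is sharp, let $0<\nu\le1$ and $u_1=\pi/(2\nu)$. Take the pure electromagnetic pulse with $K=\nu^2I$ on $(0,u_1)$ and $K=I$ on $(u_1,u_1+\pi/2)$. In these intervals $A=\cos(\nu u)\,I$ and $A=-\nu\sin(u-u_1)\,I$, respectively. Therefore
\[
C=0,\qquad D=-\frac1\nu I,\qquad\Omega=\frac\pi2\Big(1+\frac1\nu\Big).
\]
For $\nu=1$ this is a transparent square pulse of strength $\pi$. For $\nu<1$ it is an amplifier and its reverse is an absorber, and every strength above $\pi$ occurs. This proves (iv).

The mixed waves of \cite{ds} have $K$ proportional to $\diag(0,1)$. Using $\diag(0,1)$ in place of $I$ in the two steps above gives $C=0$ and $D=\diag(1,-1/\nu)$. The threshold is therefore $\pi$ for this class as well.

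\section{Conclusion}

We have obtained the energy density (\ref{rho}) and the total energy change (\ref{DeltaE}) of massive Majorana neutrinos for sandwich plane waves of any profile and polarization, including those that focus inside the wave zone. The two signs of energy transfer found in \cite{ds} are forced for every vacuum pulse weaker than $\Lambda$, and for every Einstein-Maxwell pulse weaker than $\pi$. Neither constant can be increased, since just above each there are pulses that transfer energy in one direction only. These pulses conserve phase space volume: as $A(u_0)=D^{-T}$, an amplifier compresses a beam and an absorber widens it.

Equation (\ref{DeltaE}) without the expectation value also holds for a classical particle, so the thresholds apply to geodesic motion too. On flavor, (\ref{flavor}) shows that a pulse cannot alter the oscillation probabilities integrated over a wave front, although it can alter what a localized detector receives.

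The neutrino has been treated as a test field throughout, and the pulses have finite duration and bounded curvature. The reaction of the energy transfer on the wave remains to be studied. So does the analogous sharp bound in terms of integrated curvature, which would cover impulsive waves.

\end{document}
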